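\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\op}[1]{\mathsf{#1}}

\begin{document}
\title[Interpolation and unification in finite-valued logics]{On the decidability of interpolation and unification in finite-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether the logic of a finite matrix has the Craig interpolation property. The problem is $\Pi^0_1$-complete both for deductive interpolation and for interpolation with respect to an implication, in the latter case even for algebraizable logics. We also prove that the unification type of a finite algebra, or of an algebraizable finite-valued logic, cannot be computed. Both problems remain undecidable for a fixed number of truth values.
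\end{abstract}
\maketitle

\section{Introduction}

Abstract algebraic logic classifies propositional logics in order to explain their metalogical behaviour \cite{BP89,Font16}. How much of this can be done mechanically depends on how a logic is presented. From a Hilbert calculus one cannot compute the position of a logic in the Leibniz hierarchy \cite{Mor18}. From a finite matrix one can, and Moraschini \cite{Mor19} showed that recognizing the algebraizable, weakly algebraizable, equivalential and protoalgebraic logics is then complete for \textbf{EXPTIME}.

It is natural to ask whether truth tables also settle the metalogical properties themselves. We consider two of the most studied ones.
\begin{enumerate}[1.]
\item Does the logic of a given finite matrix have interpolation?
\item If this logic is algebraizable, what is its unification type? In particular, does every unifiable problem have a most general unifier?
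\end{enumerate}
One can decide whether a given entailment has an interpolant, and whether a given formula has a unifier. However, the algorithms of \cite{Mor19} only need the free algebras on one and two generators, while Questions 1 and 2 involve any number of variables.

For calculi, interpolation is decidable over intuitionistic logic \cite{Mak77} and undecidable over provability logic \cite{Cha90}. For finite-valued logics, the closest earlier result is that of Baaz and Loli\'c \cite{BL20}, who proved decidability in the presence of lattice connectives. Fussner and Metcalfe \cite{FM24} decided the related amalgamation property for a large class of finitely generated congruence distributive varieties. Concerning Question 2, the unification type of a finitely presented equational theory is not computable \cite{Nut91}. Primal algebras and discriminator varieties have unitary unification \cite{Bur92,Nip90}, and structural criteria are known in various locally finite settings \cite{DKW22,Ghi97}. We are not aware of an earlier answer to either question for arbitrary finite matrices.

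We show that both questions are undecidable. Interpolation is $\Pi^0_1$-complete in each of its three usual formulations, and undecidable already for matrices with at most $59$ elements (Theorem \ref{thm:int}). It is decidable when the matrix has both a conjunction and a disjunction, and neither of the two suffices alone (Corollary \ref{cor:sharp}). Moreover, no algorithm separates the finite algebras of unitary type from those of nullary type (Theorem \ref{thm:unif}). Thus the two properties join finite axiomatizability of the equational theory \cite{McK96} and finite degree \cite{Moo19} among the undecidable properties of finite algebras.

Both proofs borrow from database theory. The first reads a grammar as a program on labelled paths, as in \cite{Shm93}. The second starts from the boundedness problem for logic programs \cite{GMSV93}. It also uses L\"owenheim's reproductive solutions (see \cite{Nip90}) and the idea of filtering unification \cite{GS04}. The new ingredient is the translation of these problems into finite truth tables.

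\section{Interpolation and unification}

All algebras have finite type. A \emph{matrix} is a pair $\langle \A,F\rangle$ with $F\subseteq A$. In its logic, $\Gamma\vdash\varphi$ holds when every evaluation sending $\Gamma$ into $F$ sends $\varphi$ into $F$. We do not distinguish a formula from the term operation it induces. A binary term $\wedge$ is a \emph{conjunction} of the matrix when $a\wedge b\in F$ iff $a,b\in F$. \emph{Disjunctions} are defined dually. Every finite matrix can be replaced effectively by a reduced one with the same logic, so it makes no difference whether inputs are required to be reduced.

Let $\bar x,\bar y,\bar z$ be disjoint finite tuples of variables, with $\bar y$ non-empty. A logic has
\begin{enumerate}[1.]
\item \emph{deductive interpolation} if, whenever $\Gamma(\bar x,\bar y)\vdash\psi(\bar y,\bar z)$ with $\Gamma$ finite, there is a set $\Theta(\bar y)$ such that $\Gamma\vdash\chi$ for all $\chi\in\Theta$, and $\Theta\vdash\psi$;
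\item \emph{Craig interpolation} if, whenever $\varphi(\bar x,\bar y)\vdash\psi(\bar y,\bar z)$, there is $\chi(\bar y)$ such that $\varphi\vdash\chi$ and $\chi\vdash\psi$;
\item \emph{interpolation for $\to$}, where $\to$ is a designated binary connective, if, whenever $\vdash\varphi(\bar x,\bar y)\to\psi(\bar y,\bar z)$, there is $\chi(\bar y)$ such that $\vdash\varphi\to\chi$ and $\vdash\chi\to\psi$.
\end{enumerate}
The literature varies in its treatment of formulas without common variables. Our reduction works under any convention: its interpolants exist also when $\bar y$ is empty, and in its counterexamples every variable of $\bar y$ occurs on both sides.

We use the following standard criterion \cite{BP89}. Suppose that a finite set of equations $\tau(x)$ and a finite set of formulas $\Delta(x,y)$ satisfy, for all $a,b\in A$,
\begin{equation}\label{eq:alg}
a\in F\iff \A\vDash\tau(a),\qquad\qquad a=b\iff\Delta(a,b)\subseteq F.
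\end{equation}
Then $\langle\A,F\rangle$ is reduced and its logic is algebraizable. In particular, this logic belongs to all the classes of the Leibniz hierarchy studied in \cite{Mor19}.

A \emph{term map} is a map $A^m\to A^n$, with $m\geqslant1$, whose components are term operations. A \emph{unification problem} for $\A$ is the solution set $E\subseteq A^n$ of finitely many equations, and a \emph{unifier} is a term map with range in $E$. A unifier $\sigma$ is \emph{more general} than $\sigma'$ when $\sigma'=\sigma\circ\rho$ for some term map $\rho$. A set of unifiers is \emph{complete} when it contains a more general one for each unifier. The type of $\A$ is \emph{unitary} when every unifiable problem has a one-element complete set. It is \emph{nullary} when some unifiable problem has no minimal complete set. These are the best and the worst of the four unification types of the variety generated by $\A$.

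Under (\ref{eq:alg}), finite sets of formulas and finite sets of equations define the same subsets of $A^n$. Moreover, provable equivalence in the sense of $\Delta$ is equality of term operations. Hence the unification type of the logic is that of $\A$.

\section{Upper bounds}

\begin{Lemma}\label{lem:pi1}
For each of the three interpolation properties, the set of finite matrices whose logic has it is $\Pi^0_1$.
\end{Lemma}

\begin{proof}
The term operations in the variables $\bar y$ form a finite set that can be computed from the matrix. So we can decide whether a given entailment has an interpolant, and we can enumerate the failures.
\end{proof}

The next lemma is the counterpart, for consequence, of the theorem of Baaz and Loli\'c \cite{BL20}. We include it to locate the boundary of decidability.

\begin{Lemma}\label{lem:dec}
Craig interpolation is decidable for finite matrices that have a conjunction and a disjunction.
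\end{Lemma}

\begin{proof}
It suffices to show that the property follows from its instances with $|\bar y|\leqslant|A|^2$ and $|\bar x|,|\bar z|\leqslant|A|$, since these can be checked effectively. Assume these instances and let $\varphi(\bar x,\bar y)\vdash\psi(\bar y,\bar z)$. Put
\[
Y=\{\bar p:\varphi(\bar u,\bar p)\in F\text{ for some }\bar u\},\qquad Z=\{\bar r:\psi(\bar r,\bar v)\notin F\text{ for some }\bar v\}.
\]
If $Y$ (resp.\ $Z$) is empty, we obtain an interpolant by substituting $y_1$ for the remaining variables of $\varphi$ (resp.\ $\psi$).

Otherwise take $\bar p\in Y$ and $\bar r\in Z$, with witnesses $\bar u$ and $\bar v$. Identify $x_i$ with $x_j$ when $u_i=u_j$, and $z_i$ with $z_j$ when $v_i=v_j$. Identify $y_i$ with $y_j$ when $\langle p_i,r_i\rangle=\langle p_j,r_j\rangle$. The resulting entailment has an interpolant $\chi_{\bar p,\bar r}$, which is designated at $\bar p$ and not at $\bar r$. Then $\bigvee_{\bar p\in Y}\bigwedge_{\bar r\in Z}\chi_{\bar p,\bar r}$ is an interpolant for $\varphi\vdash\psi$.
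\end{proof}

\section{Two constructions}

We begin with an algebra $\A_G$ associated with a context-free grammar $G$. The grammar has terminals $\Sigma$, nonterminals $\mathcal N$ and start symbol $S$, and its productions have non-empty right-hand sides. It generates the language $L(G)\subseteq\Sigma^+$.

The universe of $\A_G$ consists of seven elements $\bot,\top,t,s,o,p_0,p_1$ and of the \emph{edges}
\[
\langle X,i,j\rangle\qquad\text{with }X\in\Sigma\cup\mathcal N\text{ and }i,j\in\{0,1\}.
\]
We order it as a lattice with least element $\bot$ and greatest element $\top$, all other elements being pairwise incomparable. The lattice operations are not among the basic operations, which are of three kinds.

The \emph{Boolean} operations take values in $\{\bot,\top\}$. They are the constant $\bot$, a binary operation $\to$, and a unary operation $\delta_c$ for each $c\in A_G$, where
\[
a\to b=\top\iff a\leqslant b,\qquad\qquad\delta_c(a)=\top\iff a=c.
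\]
Clearly every function $A_G^m\to\{\bot,\top\}$ is a term operation. Next, there is a unary operation $\op{on}$ with
\[
\op{on}(s)=p_0,\qquad\qquad\op{on}(a)=o\quad\text{for }a\ne s.
\]
Finally, the \emph{strict} operations are given by
\begin{gather*}
f_\pi(\langle X_1,i_0,i_1\rangle,\dots,\langle X_k,i_{k-1},i_k\rangle)=\langle N,i_0,i_k\rangle,\\
\op{step}_a(p_i,\langle a,i,j\rangle)=p_j,\qquad\op{step}_a(o,\langle a,i,j\rangle)=o,\\
\op{acc}(\langle S,0,1\rangle)=t,\qquad\op{ex}(p_1)=t,\qquad\op{all}(p_1)=\op{all}(o)=t,\qquad t\mathbin{\&}t=t,
\end{gather*}
with value $\bot$ in every case not listed. Here $\pi$ ranges over the productions $N\to X_1\cdots X_k$, and $a$ over $\Sigma$. We will use two evident facts.
\begin{enumerate}[(A)]
\item A strict operation returns $\bot$ if one of its arguments is $\bot$ or $\top$.
\item No basic operation returns $s$, or an edge whose label is a terminal.
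\end{enumerate}
Let $\vdash^t_G$ and $\vdash^\top_G$ be the logics of $\langle\A_G,\{t\}\rangle$ and $\langle\A_G,\{\top\}\rangle$.

\begin{Lemma}\label{lem:levels}
The logic $\vdash^\top_G$ is algebraizable. The logic $\vdash^t_G$ is truth-equational, and $\&$ is a conjunction of its matrix.
\end{Lemma}

\begin{proof}
For $\vdash_G^\top$, condition (\ref{eq:alg}) holds with $\tau=\{x\approx\bot\to\bot\}$ and $\Delta=\{x\to y,\,y\to x\}$. For $\vdash^t_G$, note that $t$ is the value of the closed term $\op{all}(\op{on}(\bot))$. This term is a theorem, and in the presence of the premise $x$ the formulas $\varphi(x,\bar z)$ and $\varphi(t,\bar z)$ are interderivable. Hence in every reduced model the designated set is $\{t\}$. The claim about $\&$ is clear.
\end{proof}

In fact $\vdash^\top_G$, with the connective $\to$, is an implicative logic in the sense of Rasiowa \cite{Ras74}.

Given $w=a_1\cdots a_m\in\Sigma^+$, a \emph{$w$-path from $i$ to $j$} is a tuple
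\[
(\langle a_1,b_0,b_1\rangle,\dots,\langle a_m,b_{m-1},b_m\rangle)\qquad\text{with }b_0=i\text{ and }b_m=j.
\]
For $w\in\Sigma^*$ we put
\[
\theta_w(z,y_1,\dots,y_m)=\op{step}_{a_m}(\cdots\op{step}_{a_1}(\op{on}(z),y_1)\cdots,y_m).
\]
If $z=s$, then $\theta_w\in\{p_0,p_1,\bot\}$, and $\theta_w=p_1$ exactly when $w$ is non-empty and $\bar y$ is a $w$-path from $0$ to $1$. If $z\ne s$, then $\theta_w=o$ when each $y_k$ is an edge labelled $a_k$, and $\theta_w=\bot$ otherwise. So a quantifier over $z$ gives access to every path, whereas the operations $f_\pi$ only follow the words that $G$ can parse.

\medskip
The second algebra is associated with a \emph{program}. This is a finite set $\Pi$ of rules $\beta\leftarrow\alpha_1,\dots,\alpha_l$ with $l\geqslant1$, where $\beta$ and the $\alpha_i$ are atomic formulas whose arguments are variables. Every variable of the head $\beta$ must occur in some $\alpha_i$.

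A \emph{fact} over a set $C$ is an atomic formula with arguments in $C$. A \emph{derivation} from a set of facts $\mathcal D$ is a finite tree of facts whose leaves lie in $\mathcal D$, and in which each inner node together with its children is an instance of a rule. We call $\Pi$ \emph{uniformly bounded} if there is $N$ such that, for all $C$ and $\mathcal D$, every fact derivable from $\mathcal D$ has a derivation from $\mathcal D$ of depth at most $N$.

Let $I$ be the finite set of facts over $\{0,1\}$ in the predicates of $\Pi$, and put
\[
Q=(I\cup\{\bot\})\times\{0,1\},\qquad P=\{0,1\}^2,\qquad W=\{0,1\}.
\]
The two components of an element of $Q$ are its \emph{content} and its \emph{flag}. We write $\langle\gamma,e\rangle\preceq\langle\gamma',e'\rangle$ when $\gamma\in\{\gamma',\bot\}$ and $e\leqslant e'$. For $q\in Q$ and $p\in P$, we obtain $q{\downarrow}p$ from $q$ by setting the content to $\bot$ if the first bit of $p$ is $0$, and the flag to $0$ if the second bit of $p$ is $0$. Thus $q'\preceq q$ iff $q'=q{\downarrow}p$ for some $p$.

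A rule $r$ with $l$ premises gives a $\preceq$-monotone function $f_r\colon Q^l\to Q$, namely
\[
f_r(\langle\gamma_1,e_1\rangle,\dots,\langle\gamma_l,e_l\rangle)=\langle\gamma,\min\nolimits_i e_i\rangle.
\]
Here $\gamma$ is the unique fact such that $\gamma\leftarrow\gamma_1,\dots,\gamma_l$ is an instance of $r$, and $\gamma=\bot$ if there is none.

The algebra $\B_\Pi$ has universe $B=I\times Q\times P\times W$. We write its elements as $a=\langle a^I,a^Q,a^P,a^W\rangle$. Two of its basic operations are
\[
\op{mix}(a,b,c,d)=\langle a^I,b^Q,c^P,d^W\rangle,\qquad
\op{sw}(a,b,c)=\begin{cases}b&\text{if }a^W=1,\\ c&\text{if }a^W=0.\end{cases}
\]
Each of the others returns its first argument with one coordinate overwritten:
\begin{enumerate}[1.]
\item $\op{set}_0(a)$ and $\op{set}_1(a)$ overwrite the $W$-coordinate with $0$ and $1$;
\item for every $g\colon B^2\to P$, the operation $\hat g(a,b)$ overwrites the $P$-coordinate with $g(a,b)$;
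\item $\op{load}(a)$, $\op{res}(a,b)$ and, for every rule $r$, $\hat f_r(a_1,\dots,a_l)$ overwrite the $Q$-coordinate with $\langle a^I,1\rangle$, $a^Q{\downarrow}b^P$ and $f_r(a_1^Q,\dots,a_l^Q)$, respectively.
\end{enumerate}
Let $F_\Pi=\{a\in B:a^P=\langle1,1\rangle\}$.

\begin{Lemma}\label{lem:P}
Every function $B^m\to P$ is the $P$-coordinate of a term operation of $\B_\Pi$. The matrix $\langle\B_\Pi,F_\Pi\rangle$ satisfies \emph{(\ref{eq:alg})}, and every subset of $B^n$ is a unification problem.
\end{Lemma}

\begin{proof}
The operations $\hat g$ can record in a bit of the $P$-coordinate whether a variable has a given value. They can also form Boolean combinations of such bits, and pair two bits. This proves the first claim. Let $g_0$ be constantly $\langle1,1\rangle$, and let $g_1(a,b)=\langle1,1\rangle$ iff $a=b$. Then (\ref{eq:alg}) holds with $\tau=\{x\approx\hat g_0(x,x)\}$ and $\Delta=\{\hat g_1(x,y)\}$. By the first claim, every subset of $B^n$ is the set where some formula is designated.
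\end{proof}

\section{Undecidability results}

We reduce from the following two problems. Their undecidability is due to Bar-Hillel, Perles and Shamir \cite{BPS61} and to Gaifman, Mairson, Sagiv and Vardi \cite{GMSV93}, respectively (see also \cite{HKMV95}). The Appendix proves them in the exact form needed here.

\begin{Theorem}\label{thm:sources}
\leavevmode
\begin{enumerate}[\normalfont 1.]
\item The problem whether $L(G)=\Sigma^+$ is $\Pi^0_1$-hard. It is undecidable for grammars with $9$ terminals and $4$ nonterminals.
\item There is a finite set of predicates such that uniform boundedness is undecidable for programs in these predicates.
\end{enumerate}
\end{Theorem}

For a formula $\psi(\bar y,\bar z)$ of $\A_G$, let $\forall\bar z\,\psi$ be the function sending $\bar a$ to the infimum of the values $\psi(\bar a,\bar c)$, as $\bar c$ varies. Here $\bar y$ may be empty.

\begin{Lemma}\label{lem:universal}
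If $L(G)=\Sigma^+$, then $\forall\bar z\,\psi$ is a term operation of $\A_G$ for every formula $\psi(\bar y,\bar z)$.
\end{Lemma}

\begin{proof}
If the principal symbol of $\psi$ is Boolean, then $\forall\bar z\,\psi$ takes values in $\{\bot,\top\}$, so it is a term operation. By (B), every subformula $\op{on}(\beta)$ with $\beta$ not a variable can be replaced by $\op{on}(\bot)$, and we assume this has been done. If $\psi$ is a variable or has principal symbol $\op{on}$, then either $\psi$ contains no variable of $\bar z$, or $\forall\bar z\,\psi$ is constantly $\bot$.

So let the principal symbol of $\psi$ be strict. We may assume that $\forall\bar z\,\psi$ is not constantly $\bot$. The formula $\psi$ is built by strict operations from \emph{pieces}, each of which is a variable, a formula with Boolean principal symbol, or a formula $\op{on}(\beta)$. By (A) and our assumption, no piece has a Boolean principal symbol. Likewise no piece is a variable of $\bar z$, since that variable can be given the value $\bot$. Thus the variables $z$ of $\bar z$ occur only in pieces $\op{on}(z)$.

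Fix an occurrence of such a piece. Consider the largest subformula that contains it in the form
\[
\theta=\theta_w(z,\beta_1,\dots,\beta_m),\qquad m\geqslant0.
\]
If some $\beta_k$ were not a variable, then $\theta$, and hence $\psi$, would be constantly $\bot$ by (B) and (A). So all $\beta_k$ belong to $\bar y$.

We have $\theta\in\{p_0,p_1,\bot\}$ for $z=s$, and $\theta\in\{o,\bot\}$ for $z\ne s$. Therefore $\theta\ne\psi$, as otherwise $\forall\bar z\,\psi$ would be constantly $\bot$. So $\theta$ is an argument of a strict operation, and by maximality it is not the first argument of any $\op{step}_a$. Unless this operation is $\op{all}$, it returns $\bot$ whenever $\theta\in\{o,\bot\}$. In that case $\psi=\bot$ whenever $z\ne s$, against our assumption.

We have shown that every occurrence of a variable $z$ of $\bar z$ lies in a subformula
\begin{equation}\label{eq:sub}
\op{all}(\theta_w(z,\beta_1,\dots,\beta_m)),\qquad\beta_1,\dots,\beta_m\text{ in }\bar y,
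\end{equation}
above which there are only strict operations. Such a subformula takes values in $\{t,\bot\}$, and if it equals $t$ for $z=s$, then it equals $t$ for every $z$. By (A), it follows that $\psi(\bar a,s,\dots,s)\in\{\bot,\psi(\bar a,\bar c)\}$ for all $\bar a$ and $\bar c$. Hence
\[
\forall\bar z\,\psi=\psi(\bar y,s,\dots,s).
\]

It remains to express (\ref{eq:sub}), for $z=s$, by a formula in $\bar y$. If $w$ is empty, the formula $\bot$ does so. Otherwise $w\in L(G)$. A parse tree of $w$ is a term $\kappa(\beta_1,\dots,\beta_m)$ in the operations $f_\pi$. By induction on the tree, its value is $\langle S,i,j\rangle$ if $(\beta_1,\dots,\beta_m)$ is a $w$-path from $i$ to $j$, and $\bot$ if this tuple is not a $w$-path. Thus $\op{acc}(\kappa)$ is the required formula.
\end{proof}

\begin{Lemma}\label{lem:missing}
Let $w=a_1\cdots a_m\in\Sigma^+\smallsetminus L(G)$. Let $Y$ be the set of $w$-paths from $0$ to $1$, and let $\bar r=(\langle a_1,0,0\rangle,\dots,\langle a_m,0,0\rangle)$. If a formula $\chi(y_1,\dots,y_m)$ equals $t$ throughout $Y$, then $\chi(\bar r)=t$.
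\end{Lemma}

\begin{proof}
Regard $b_0,\dots,b_m$ as functions on $Y$, so that $y_k=\langle a_k,b_{k-1},b_k\rangle$. They are pairwise distinct, because $b_0=0$ and $b_m=1$ while the others vary independently. The set $A_G\smallsetminus\{s,p_0,p_1\}$ is a subuniverse, so no formula takes a value in $\{s,p_0,p_1\}$ on $Y\cup\{\bar r\}$. We prove three claims, each by induction on $\chi$.

\emph{Claim 1. If all values of $\chi$ on $Y$ are edges, then $\chi=\langle X,b_i,b_j\rangle$ on $Y$, for some $i<j$ and some symbol $X$ that derives $a_{i+1}\cdots a_j$.} This is clear for variables. Otherwise $\chi=f_\pi(\chi_1,\dots,\chi_k)$, and by induction $\chi_l=\langle X_l,b_{i_l},b_{j_l}\rangle$ on $Y$ for each $l$. Since $\chi$ is never $\bot$ on $Y$, the right-hand side of $\pi$ is $X_1\cdots X_k$, and $b_{j_l}=b_{i_{l+1}}$ on $Y$ for $l<k$. Hence $j_l=i_{l+1}$, and the claim follows.

\emph{Claim 2. If $\chi=o$ throughout $Y$, then $\chi(\bar r)=o$.} If $\chi=\op{on}(\alpha)$, this holds because $\alpha(\bar r)\ne s$. Otherwise $\chi=\op{step}_a(\alpha,\beta)$, where on $Y$ we have $\alpha=o$ and $\beta$ is an edge labelled $a$. By (B), $\beta$ is a variable $y_k$ with $a_k=a$. By induction $\alpha(\bar r)=o$, so $\chi(\bar r)=o$.

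\emph{Claim 3. If $\chi=t$ throughout $Y$, then $\chi(\bar r)=t$.} The principal symbol of $\chi$ is one of $\&$, $\op{all}$, $\op{ex}$ and $\op{acc}$. For $\&$ we use the induction hypothesis. For $\op{all}$, the argument equals $o$ throughout $Y$ and Claim 2 applies. The case of $\op{ex}$ is impossible, since $p_1$ does not occur as a value. Finally, suppose that $\chi=\op{acc}(\alpha)$. Then $\alpha=\langle S,0,1\rangle=\langle S,b_0,b_m\rangle$ on $Y$, and Claim 1 gives $w\in L(G)$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:equiv}
The following conditions are equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\vdash^t_G$ has deductive interpolation.
\item $\vdash^t_G$ has Craig interpolation.
\item $\vdash^\top_G$ has interpolation for $\to$.
\item $L(G)=\Sigma^+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume (iv). Given $\psi(\bar y,\bar z)$, let $\chi(\bar y)$ be a formula for $\forall\bar z\,\psi$, as provided by Lemma \ref{lem:universal}. The statement $\vdash^\top_G\varphi\to\psi$ means that $\varphi\leqslant\psi$ pointwise. If $\varphi$ contains no variable of $\bar z$, this yields $\varphi\leqslant\chi\leqslant\psi$, which proves (iii).

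Next, a formula that is not a variable cannot take both values $t$ and $\top$. It follows, for every $\psi$, that $\chi(\bar a)=t$ iff $\psi(\bar a,\bar c)=t$ for all $\bar c$. Hence $\chi\vdash^t_G\psi$, and $\Gamma\vdash^t_G\chi$ whenever $\Gamma(\bar x,\bar y)\vdash^t_G\psi$. This proves (i) and (ii).

Conversely, let $w\in\Sigma^+\smallsetminus L(G)$, and take $Y$ and $\bar r$ as in Lemma \ref{lem:missing}. Put
\[
\varphi(x,\bar y)=\op{ex}(\theta_w(x,\bar y)),\qquad\psi(\bar y,z)=\op{all}(\theta_w(z,\bar y)).
\]
Then $\varphi=t$ if $x=s$ and $\bar y\in Y$, and $\varphi=\bot$ otherwise. Moreover, $\psi=t$ whenever $\bar y\in Y$, while $\psi(\bar r,s)=\bot$. Thus $\varphi\vdash^t_G\psi$ and $\vdash^\top_G\varphi\to\psi$.

Every formula $\chi(\bar y)$ with $\varphi\vdash^t_G\chi$ equals $t$ on $Y$, and hence at $\bar r$ by Lemma \ref{lem:missing}. So no set of such formulas entails $\psi$, and (i) and (ii) fail. Similarly, if $\varphi\leqslant\chi(\bar y)\leqslant\psi$, then $\chi=t$ on $Y$ and $\chi(\bar r)=\bot$. This contradicts Lemma \ref{lem:missing}, so (iii) fails.
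\end{proof}

We can now state the first main result.

\begin{Theorem}\label{thm:int}
The following problems about the logic of a finite matrix with one designated element are $\Pi^0_1$-complete:
\begin{enumerate}[\normalfont 1.]
\item whether it has deductive interpolation, and whether it has Craig interpolation, even for truth-equational logics with a conjunction;
\item whether it has interpolation for $\to$, even for algebraizable logics.
\end{enumerate}
They remain undecidable for matrices with at most $59$ elements.
\end{Theorem}

\begin{proof}
The algebra $\A_G$ is computable from $G$ and has $7+4(|\Sigma|+|\mathcal N|)$ elements. Apply Lemmas \ref{lem:pi1}, \ref{lem:levels} and \ref{lem:equiv}, together with Theorem \ref{thm:sources}(1).
\end{proof}

In particular, there is no computable bound on the number of variables needed to witness a failure of interpolation.

\begin{Corollary}\label{cor:sharp}
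Craig interpolation is undecidable for finite matrices with a conjunction, and also for finite matrices with a disjunction. It is decidable for finite matrices with both.
\end{Corollary}

\begin{proof}
The matrix $\langle\A_G,A_G\smallsetminus\{t\}\rangle$ has the disjunction $\&$, and $\varphi$ entails $\psi$ in its logic iff $\psi\vdash^t_G\varphi$. So this logic has Craig interpolation iff $\vdash^t_G$ does. The rest is Theorem \ref{thm:int} and Lemma \ref{lem:dec}.
\end{proof}

We turn to unification, and fix a program $\Pi$. A \emph{derivation term} in $x_1,\dots,x_m$ is an expression built by the functions $f_r$ from \emph{leaves} of the forms $x_j^Q$ and $\langle x_j^I,1\rangle$. It defines a function $B^m\to Q$, which is the $Q$-coordinate of a term operation. Its flag is the minimum of the flags of its leaves.

Suppose that a derivation term $\kappa$ is not a leaf, and that its content is never $\bot$ on a non-empty set $J\subseteq B^m$. Then the content of each subterm is a fact with the same predicate at all points of $J$. Collecting the arguments over $J$, we get a fact over the set $\{0,1\}^J$. These facts form a derivation with the same shape as $\kappa$, which we call the derivation \emph{read off $\kappa$ on $J$}.

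For $\varepsilon\in W^m$, the \emph{block} $B_\varepsilon$ is the set of $\bar a\in B^m$ such that $a_j^W=\varepsilon_j$ for all $j$.

\begin{Lemma}\label{lem:normal}
Let $u$ be an $m$-ary term operation of $\B_\Pi$, and let $\varepsilon\in W^m$. On the block $B_\varepsilon$,
\[
u^W\text{ is constant},\qquad u^I=x_j^I\text{ for some }j,\qquad u^Q\preceq\kappa\text{ for some derivation term }\kappa.
\]
If $\Pi$ is uniformly bounded with bound $N$, then $\kappa$ can be chosen of depth at most $N$.
\end{Lemma}

\begin{proof}
The first statement follows by induction on $u$. For $\op{sw}$, the $W$-coordinate of the first argument is constant on the block, so $u$ agrees there with one of the other two arguments. For $\hat f_r$ we use the monotonicity of $f_r$, and for $\op{res}$ the inequality $q{\downarrow}p\preceq q$. The other cases are immediate.

For the second statement, we may assume that $\kappa$ is not a leaf. It suffices to find $\kappa'$ of depth at most $N$ with $\kappa\preceq\kappa'$. Let $J$ be the set of points where the content of $\kappa$ is not $\bot$. If $J$ is empty, take $\kappa'=\langle x_1^I,1\rangle$.

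Otherwise, consider the derivation read off $\kappa$ on $J$. Its root has a derivation of depth at most $N$ from the set of its leaves. The latter gives a derivation term $\kappa'$ of depth at most $N$, whose leaves are leaves of $\kappa$ and whose content agrees with that of $\kappa$ on $J$. The flag of $\kappa'$ is a minimum over a subset of the leaves of $\kappa$, so it is everywhere at least that of $\kappa$. Hence $\kappa\preceq\kappa'$.
\end{proof}

\begin{Lemma}\label{lem:unitary}
If $\Pi$ is uniformly bounded, then $\B_\Pi$ has unitary type.
\end{Lemma}

\begin{proof}
Let $N$ be a bound, and let $E\subseteq B^n$ be unifiable. Put $M=n(1+L^N)$, where $L$ is the largest number of premises of a rule. A \emph{skeleton} $K$ assigns to each $i\leqslant n$ an index $j_i\leqslant M$, a derivation term $\kappa_i(x_1,\dots,x_M)$ of depth at most $N$, and a bit $w_i\in W$. There are finitely many skeletons. For $\bar a\in B^M$ and $\bar p\in P^{2n}$, define $K(\bar a,\bar p)\in B^n$ by
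\[
K(\bar a,\bar p)_i=\langle a_{j_i}^I,\ \kappa_i(\bar a){\downarrow}p_i,\ p_{n+i},\ w_i\rangle.
\]
Call $K$ \emph{solvable} if for every $\bar a$ there is $\bar p$ with $K(\bar a,\bar p)\in E$. In this case fix such a tuple $\bar p(\bar a)$ for each $\bar a$, and define $U_K\colon B^M\times B^{2n}\to E$ by
\[
U_K(\bar a,\bar c)=\begin{cases}K(\bar a,\bar c^{\,P})&\text{if this tuple lies in }E,\\ K(\bar a,\bar p(\bar a))&\text{otherwise,}\end{cases}
\]
where $\bar c^{\,P}$ lists the $P$-coordinates of $\bar c$. The tuple in $P^{2n}$ selected by this case distinction is a function of $\bar a$ and $\bar c$. By Lemma \ref{lem:P}, its entries are $P$-coordinates of terms. Using $\op{res}$, $\op{set}_0$, $\op{set}_1$ and $\op{mix}$, we see that $U_K$ is a term map, and hence a unifier.

Now let $\sigma\colon B^m\to E$ be any unifier, and let $\varepsilon\in W^m$. Apply Lemma \ref{lem:normal} to the $n$ components of $\sigma$. The resulting indices and derivation terms mention at most $M$ variables. Renaming these injectively as members of $x_1,\dots,x_M$, we obtain a skeleton $K$ such that
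\[
\sigma(\bar b)=K(\bar b',h(\bar b))\qquad\text{for all }\bar b\in B_\varepsilon.
\]
Here $h\colon B^m\to P^{2n}$ is some function, and $\bar b'$ lists the relevant entries of $\bar b$, padded with copies of $b_1$.

The skeleton reads only the $I$- and $Q$-coordinates of the relevant entries, and these take all possible values on $B_\varepsilon$. Since $\sigma$ has range in $E$, the skeleton $K$ is solvable. By Lemma \ref{lem:P}, $h$ consists of $P$-coordinates of terms. Hence $\sigma$ agrees on $B_\varepsilon$ with $U_K$ composed with a term map.

Let $K_1,\dots,K_k$ be all the solvable skeletons. We have $k\geqslant1$ because $E$ is unifiable. With new variables $z_1,\dots,z_{k-1}$, define componentwise
\[
U=\op{sw}(z_1,U_{K_1},\op{sw}(z_2,U_{K_2},\dots,\op{sw}(z_{k-1},U_{K_{k-1}},U_{K_k})\cdots)).
\]
This is a unifier. It specializes to each $U_{K_i}$ when suitable terms $\op{set}_0(x_1)$ and $\op{set}_1(x_1)$ are substituted for the $z_j$. So for every unifier $\sigma$ and every $\varepsilon$ there is a term map $\rho_\varepsilon$ with $\sigma=U\circ\rho_\varepsilon$ on $B_\varepsilon$. Nested applications of $\op{sw}$ to the variables $x_1,\dots,x_m$ give a single term map $\rho$ that agrees with each $\rho_\varepsilon$ on $B_\varepsilon$. Then $\sigma=U\circ\rho$, so $U$ is a most general unifier.
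\end{proof}

\begin{Lemma}\label{lem:nullary}
If $\Pi$ is not uniformly bounded, then $\B_\Pi$ has nullary type.
\end{Lemma}

\begin{proof}
Let $E\subseteq B$ be the set of all $a$ such that $a^Q$ has flag $1$. It is a unification problem by Lemma \ref{lem:P}, and $\op{load}(x)$ is a unifier. Any two unifiers $\sigma$ and $\sigma'$ have the common generalization $\op{sw}(z,\sigma,\sigma')$, where $z$ is a new variable. Hence a minimal complete set would be a singleton. It is therefore enough to show that $E$ has no most general unifier.

Suppose that $U\colon B^m\to E$ is one. For each $\varepsilon\in W^m$, Lemma \ref{lem:normal} gives a derivation term $\kappa_\varepsilon$ with $U^Q\preceq\kappa_\varepsilon$ on $B_\varepsilon$. Then $\kappa_\varepsilon$ has flag $1$ throughout $B_\varepsilon$. The flag of $x_j^Q$ can be $0$ on this block, so all leaves of $\kappa_\varepsilon$ have the form $\langle x_j^I,1\rangle$. Let $N$ be the largest depth of the terms $\kappa_\varepsilon$.

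By assumption, there are a set $C$, a finite set $\mathcal D$ of facts over $C$, and a fact $\gamma$ that is derivable from $\mathcal D$, but not in depth at most $N$. Take a variable $x_\delta$ for each $\delta\in\mathcal D$. A derivation of $\gamma$ gives a derivation term $\kappa$ with leaves $\langle x_\delta^I,1\rangle$. Let $u$ be a term operation with $u^Q=\kappa$. It is a unifier, so $u=U\circ\rho$ for some term map $\rho$.

Restrict attention to the block on which all $x_\delta^W$ are $0$. By Lemma \ref{lem:normal}, $\rho$ maps this block into a single block $B_\varepsilon$, and the $I$-coordinate of each component of $\rho$ is some $x_\delta^I$. Thus $\kappa\preceq\kappa'$ on this block, where $\kappa'$ is obtained from $\kappa_\varepsilon$ by renaming its leaves.

For each map $v\colon C\to\{0,1\}$, choose a point $\bar a_v$ of the block at which $x_\delta^I=v(\delta)$ for all $\delta\in\mathcal D$. The content of $\kappa$ at $\bar a_v$ is $v(\gamma)$. Since this is not $\bot$, it is also the content of $\kappa'$.

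Let $J$ be the set of the points $\bar a_v$. We may assume that every element of $C$ occurs in $\mathcal D$, so that these points are distinct. The maps $v$ separate the elements of $C$, and so identify $C$ with a subset of $\{0,1\}^J$. If $\kappa'$ is a leaf, it follows that $\gamma\in\mathcal D$. Otherwise, the derivation read off $\kappa'$ on $J$ has root $\gamma$ and leaves in $\mathcal D$. All its facts are over $C$, because the variables in the head of a rule occur in its premises. In both cases $\gamma$ has a derivation from $\mathcal D$ of depth at most $N$, a contradiction.
\end{proof}

This yields the second main result.

\begin{Theorem}\label{thm:unif}
No decidable set of finite algebras contains all those of unitary type and none of nullary type. The same holds for the finite matrices with an algebraizable logic, and in both cases the number of elements can be fixed. In particular, it is undecidable whether a finitely generated variety has unitary unification, whether it has at most finitary unification, and whether it has nullary unification.
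\end{Theorem}

\begin{proof}
The matrix $\langle\B_\Pi,F_\Pi\rangle$ is computable from $\Pi$, and its size depends only on the predicates. Its logic is algebraizable by Lemma \ref{lem:P}. By Lemmas \ref{lem:unitary} and \ref{lem:nullary}, a separating set would decide uniform boundedness, contradicting Theorem \ref{thm:sources}(2).
\end{proof}

By Lemma \ref{lem:P}, these matrices have a conjunction and a disjunction. So Lemma \ref{lem:dec} has no analogue for unification.

Several questions are left open by the proofs above.

\begin{problem}
Is deductive interpolation decidable for finite matrices whose logic is algebraizable, or at least protoalgebraic? Our proof for this form of interpolation uses that no formula can express the equality of two edges.
\end{problem}

\begin{problem}
What is the least number of truth values for which interpolation, or the unification type, is undecidable?
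\end{problem}

\begin{problem}
Is the unification type computable for finitely generated congruence distributive varieties, and in particular for tabular modal and intermediate logics?
\end{problem}

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{thm:sources}\emph{(1)}]
An instance of Post's correspondence problem is a pair of homomorphisms $g,h\colon H^*\to\{a,b\}^*$, where the finite alphabet $H$ is disjoint from $\{a,b\}$. It is solvable if $g$ and $h$ agree on a non-empty word. Solvability is $\Sigma^0_1$-complete, and it is undecidable for $|H|=7$ \cite{MS05}.

Put $\Sigma=H\cup\{a,b\}$ and
\[
K_g=\{i_n\cdots i_1\,g(i_1\cdots i_n):n\geqslant0\text{ and }i_1,\dots,i_n\in H\},
\]
and define $K_h$ likewise. The instance is solvable iff $K_g\cap K_h$ contains a non-empty word.

Call a word \emph{reducible} if it has the form $i\,u\,g(i)$ with $i\in H$ and $u\in\Sigma^*$. In that case $u$ is uniquely determined. A word lies outside $K_g$ iff repeatedly passing from $i\,u\,g(i)$ to $u$ ends in a non-empty irreducible word. Let $\ell=\max_i|g(i)|$. For $c\in\Sigma$ and $|v|=\ell$, a word $cuv$ is irreducible iff $cv$ is. Hence $N_g$ generates $\Sigma^+\smallsetminus K_g$ under the productions
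\begin{align*}
&R\to c,\quad R\to cR&&\text{for }c\in\Sigma,\\
&N_g\to i\,N_g\,g(i)&&\text{for }i\in H,\\
&N_g\to v&&\text{for irreducible }v\text{ with }1\leqslant|v|\leqslant\ell+1,\\
&N_g\to c\,R\,v&&\text{for irreducible }cv\text{ with }c\in\Sigma\text{ and }|v|=\ell.
\end{align*}
Add the analogous productions for $N_h$, together with $S\to N_g$ and $S\to N_h$. The resulting grammar has four nonterminals, and it generates $\Sigma^+$ iff the instance is unsolvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sources}\emph{(2)}]
We use the flooding method of \cite{GMSV93}. Consider nondeterministic machines with finitely many states and registers $u_0,\dots,u_k$. An instruction leads from a state $p$ to a state $p'$. It performs $u_i:=u_j$ or $u_i:=u_j+1$, with $i\geqslant1$, or it requires that $u_i=u_j$. Initially $u_1$ holds the input $n$ and the other registers hold $0$.

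These machines simulate counter machines. A zero test is a comparison with $u_0$. To decrement a register, we count up from $0$ to a guessed predecessor and check the guess. So we can fix a machine for which it is undecidable whether the state $\mathit{halt}$ is reachable on input $n$.

The program $\Pi_n$ has a unary predicate $D$, a binary predicate $E$, and a predicate $C_p(c,u_0,\dots,u_k)$ for every state $p$ and for one extra symbol $p=\infty$. The argument $c$ serves as a clock. In the following rules, the premise $D(v)$ is tacitly added for every variable $v$ of the head.
\begin{enumerate}[(R1)]
\item $C_{\mathit{start}}(c,v_0,v_n,v_0,\dots,v_0)\leftarrow E(v_0,v_1),\dots,E(v_{n-1},v_n)$.
\item $C_{p'}(c',\bar u')\leftarrow C_p(c,\bar u),E(c,c')$, for each instruction from $p$ to $p'$. For $u_i:=u_j$, the tuple $\bar u'$ is $\bar u$ with $u_j$ in place of $u_i$. For $u_i:=u_j+1$, it has a new variable $v$ in that place, and the premise $E(u_j,v)$ is added. For the test $u_i=u_j$, we take $\bar u'=\bar u$ and identify the two variables throughout the rule.
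\item $C_p(c',\bar v)\leftarrow C_{\mathit{halt}}(c,\bar u),E(c,c')$, for every $p$, including $\infty$.
\item $C_\infty(c',\bar u)\leftarrow C_\infty(c,\bar u),E(c,c')$.
\end{enumerate}

Suppose that some run on input $n$ halts after $T'$ steps. Choose $T\geqslant T'$ bounding all register values in this run. Let $\gamma=C_p(c,\bar v)$ have a derivation from $\mathcal D$ of depth greater than $T+2$. The predicates $D$ and $E$ occur in no head, and each rule has at most one other premise. So the derivation is a chain of rule applications, the last $T+2$ of which use (R2)--(R4). Therefore $\mathcal D$ contains the facts of an $E$-walk $c_0,\dots,c_{T+2}=c$. It also contains $D(c_i)$ for $i\geqslant1$, and $D(v)$ for every entry $v$ of $\bar v$.

Represent each number $i\leqslant T$ by $c_{i+1}$. By (R1) we derive the initial configuration with clock $c_{T+1-T'}$. Following the run by (R2), we derive a fact $C_{\mathit{halt}}(c_{T+1},\bar u)$. Then (R3) gives $\gamma$. This derivation has depth at most $T+2$, so $\Pi_n$ is uniformly bounded.

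Suppose now that no run on input $n$ halts. Given $m$, let $\mathcal D$ consist of $C_\infty(0,\dots,0)$, the facts $D(i)$ for $i\leqslant m$, and the facts $E(i,i+1)$ for $i<m$. By induction on derivations, every derivable fact $C_p(c,\bar u)$ with $p\ne\infty$ describes a reachable configuration, whose register values are the numbers $u_i-u_0$. In particular, (R3) is never applicable. So $C_\infty(m,0,\dots,0)$ is derivable only by $m$ applications of (R4). As $m$ is arbitrary, $\Pi_n$ is not uniformly bounded.
\end{proof}

\end{document}
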